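\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\vp}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Localization and the factorization property]{Localization and the factorization property of the Haar system in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B25, 47A68, 46E30}

\begin{abstract}
We give a short proof of the theorem of Lechner, Motakis, M\"uller and Schlumprecht that the Haar systems of $L^1[0,1]$, $L^1([0,1]^2)$ and $\ell^p(L^1)$ have the factorization property, with the optimal constant. In the first two spaces the factorization is obtained by compressing the operator to one measurable set. Unconditional sums need only a subsequence of the Rademacher functions in addition. As a supplement we treat the Bochner spaces $L^1(X)$, where $X$ has an unconditional basis.
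\end{abstract}

\maketitle

\section{Introduction}

Suppose that the diagonal entries of an operator $T$, with respect to a basis of a Banach space, have modulus at least $\delta>0$. Must there be operators $A$ and $B$ with $BTA=\Id$? If this is always so, the basis is said to have the \emph{factorization property}. If $\|A\|\|B\|$ can always be kept below any prescribed number greater than $1/\delta$, it has the \emph{$1/\delta$-factorization property}. The example $T=\delta\,\Id$ shows that no better constant is possible.

Factorizations of the identity are the usual way to prove that a space is primary, as in the work of Enflo and Maurey \cite{Maurey} and of Alspach, Enflo and Odell \cite{AEO} on $L^p$. Andrew \cite{Andrew} established the factorization property of the Haar system in $L^p$ for $1<p<\infty$, and Laustsen, Lechner and M\"uller \cite{LLM} did so in $H^p(H^q)$. In these spaces the Haar system is unconditional. The case of $L^1$, where it is not, was settled by Lechner, Motakis, M\"uller and Schlumprecht. We state their main theorem in its quantitative form \cite[Corollaries 6.3 and 6.4, Theorem 7.6]{LMMS}.

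\begin{thm*}
Each of the following systems has the $1/\delta$-factorization property:
\begin{itemize}
\item[(a)] the normalized Haar system of $L^1=L^1[0,1]$;
\item[(b)] the normalized bi-parameter Haar system of $L^1([0,1]^2)$;
\item[(c)] the tensor product of the unit vector basis of $\ell^p$ with the normalized Haar system, in $\ell^p(L^1)$, $1\le p<\infty$.
\end{itemize}
In {\rm(c)}, any space with a normalized $1$-unconditional basis may replace $\ell^p$.
\end{thm*}

The proof in \cite{LMMS} reduces $T$ to a Haar multiplier by means of an infinite game, which is won by a construction of Gamlen--Gaudet type \cite{GG}. The multiplier is then handled with the theorem of Semenov and Uksusov \cite{SU}. Lechner and Speckhofer \cite{LS} later covered a large class of spaces and their $\ell^p$-sums. They too reduce to a Haar multiplier, which they stabilize with a further, randomized block basis. A shorter route to the factorization property of $L^1$ is mentioned in \cite[Remark 6.5]{LMMS}, but it rests on a theorem of Enflo and Starbird \cite{ES} and gives only the constant $C\|T\|/\delta^2$.

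Our proof of the Theorem uses no game, no Haar multipliers and no random signs, and it quotes only textbook facts. For (a) and (b) there is no inductive construction at all. The idea is that, for almost every $x$, the functional $\varphi\mapsto T^*\varphi(x)$ is a finite measure, and near $x$ a finite measure is close in norm to a multiple of the point mass at $x$. Hence the compression of $T$ to a suitable set $E$ is close to a scalar $c$. We can arrange that $E$ almost fills a dyadic interval, or a dyadic square. Then $c$ is close to a diagonal entry of $T$, and so the compression is invertible.

The earlier work closest to this argument is Kalton's representation of operators on $L^1$ by random measures \cite{Kalton}; see also \cite{Weis}. Godefroy, Kalton and Li \cite[Proposition III.4]{GKL}, following a proof in \cite{Kalton}, observed that if the representing measures charge the diagonal, then some compression of $T$ to a space $L^1(E)$ is surjective. The idea behind Lemma~\ref{lem:local}(i) is therefore theirs. What we add is a direct proof on the side of the adjoint, where the Riesz representation theorem suffices, and the comparison with the Haar diagonal in Lemma~\ref{lem:local}(ii), which gives the sharp constant. For (c) we use the weak convergence of the Rademacher functions to remove off-diagonal terms, as in \cite{AEO}, and we multiply by one extra sign, as in \cite[Section 6]{LMMS}.

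Section~\ref{sec:basic} fixes the notation. Parts (a) and (b) are proved in Section~\ref{sec:L1}, and part (c) in Section~\ref{sec:sums}. Section~\ref{sec:bochner} is a supplement which the Theorem does not need. It shows that (c) also holds when the tensor product carries the Bochner norm of $L^1(\ell^p)$. We close with some comments in Section~\ref{sec:final}.

\section{Basic concepts and notation}\label{sec:basic}

Banach spaces are real, and operators are bounded and linear. A scalar or a bounded function also denotes the operator of multiplication by it. We write $|E|$ for the measure of a set $E$, $L^1(E)$ for the integrable functions vanishing outside $E$, and $\langle\varphi,f\rangle=\int\varphi f$.

\begin{defin}[\cite{LMMS}]
Let $T$ be an operator on a Banach space $Z$. The identity \emph{almost $K$-factors through $T$} if for each $K'>K$ there are operators $A,B$ on $Z$ with $BTA=\Id$ and $\|A\|\|B\|\le K'$.
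\end{defin}

By binary expansion we identify $[0,1]$, as a measure space, with the compact space $\Omega=\{-1,1\}^{\N}$ and its uniform product measure. The coordinates $r_1,r_2,\dots$ are the Rademacher functions. The set $\cD_k$ of dyadic intervals of length $2^{-k}$ consists of the clopen sets obtained by fixing $r_1,\dots,r_k$. The Haar system consists of the constant $1$ and the functions $h_I=\chi_Ir_{k+1}$, where $I\in\cD_k$ and $k\ge0$.

A \emph{cube} in $\Omega^d$ is a product $Q=I_1\times\dots\times I_d$ of dyadic intervals of equal length. The function $h_Q=h_{I_1}\otimes\dots\otimes h_{I_d}$ satisfies $|h_Q|=\chi_Q$. The vector $h_Q/|Q|$ belongs to the normalized $d$-parameter Haar system of $L^1(\Omega^d)$, and its coordinate functional is $h_Q$. The corresponding diagonal entry of an operator $T$ is thus $\langle h_Q,Th_Q\rangle/|Q|$.

Let $\Phi$ be the set of rational linear combinations of characteristic functions of cubes. It is a countable vector space over $\Q$ and is dense in $C(\Omega^d)$. For every cube $Q$,
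\begin{equation}\label{eq:norming}
\|\chi_Qf\|_1=\sup\{\langle\varphi,f\rangle:\varphi\in\Phi,\ |\varphi|\le\chi_Q\},\qquad f\in L^1(\Omega^d),
\end{equation}
since this is clear for $f\in\Phi$ and both sides are $1$-Lipschitz in $f$.

Besides the Riesz representation theorem and the Neumann series, we use three standard facts. If $F\subset\Omega^d$ is measurable, then for almost every $x\in F$ we have $|Q\setminus F|/|Q|\to0$ as the cube $Q$ shrinks to $x$ (the density theorem). If $|E|>0$, then $L^1(E)$ is isometrically isomorphic to $L^1$. Finally, $\langle r_k,f\rangle\to0$ for every $f\in L^1$.

\section{The Haar system in $L^1([0,1]^d)$ has the factorization property}\label{sec:L1}

Parts (a) and (b) of the Theorem follow from the cases $d=1$ and $d=2$ of the next statement.

\begin{thm}\label{thm:L1}
Let $\delta>0$, and let $T$ be an operator on $L^1(\Omega^d)$ with $|\langle h_Q,Th_Q\rangle|\ge\delta|Q|$ for every cube $Q$. Then the identity almost $1/\delta$-factors through $T$.
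\end{thm}

We deduce it from a lemma about arbitrary operators.

\begin{lem}\label{lem:local}
Let $T$ be an operator on $L^1(\Omega^d)$ and let $\vp>0$. There are a scalar $c$, a set $E$ of positive measure and a cube $Q$ such that
\begin{itemize}
\item[(i)] $\|\chi_ETf-cf\|_1\le\vp\|f\|_1$ for all $f\in L^1(E)$;
\item[(ii)] $\big|\langle h_Q,Th_Q\rangle/|Q|-c\big|\le2\vp$.
\end{itemize}
\end{lem}

\begin{proof}
For each $\varphi\in\Phi$ fix a representative of $T^*\varphi\in L^\infty(\Omega^d)$. Since $\Phi$ is countable, there is a set $G$ of full measure such that, for each $x\in G$, the map $\varphi\mapsto T^*\varphi(x)$ is $\Q$-linear on $\Phi$ and satisfies $|T^*\varphi(x)|\le\|T\|\|\varphi\|_\infty$. This map extends by continuity to a linear functional on $C(\Omega^d)$. So there is a signed measure $\mu_x$, of norm at most $\|T\|$, with
\[
T^*\varphi(x)=\int\varphi\,d\mu_x,\qquad\varphi\in\Phi.
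\]
If $x\in G\cap Q$ for a cube $Q$, and $\varphi\in\Phi$ satisfies $|\varphi|\le\chi_Q$, then
\begin{equation}\label{eq:atom}
\big|T^*\varphi(x)-\mu_x(\{x\})\varphi(x)\big|\le|\mu_x|(Q\setminus\{x\}).
\end{equation}
The right side tends to $0$ as $Q$ shrinks to $x$, and $\mu_x(\{x\})$ can be approximated by rationals. Hence $G$ is covered by the countably many measurable sets
\[
F(c,Q)=\big\{x\in Q:|T^*\varphi(x)-c\varphi(x)|\le\vp\text{ for all $\varphi\in\Phi$ with $|\varphi|\le\chi_Q$}\big\},
\]
where $c\in\Q$ and $Q$ is a cube. One of them, say $F=F(c,Q_0)$, has positive measure. By the density theorem there is a cube $Q\subset Q_0$ such that $E=F\cap Q$ satisfies
\[
|E|>0\qquad\text{and}\qquad\|T-c\|\,|Q\setminus E|\le\vp|Q|.
\]
For $f\in L^1(E)$, formula \eqref{eq:norming} and the definition of $F$ give
\begin{equation}\label{eq:local}
\|\chi_Q(T-c)f\|_1=\sup_{\varphi\in\Phi,\ |\varphi|\le\chi_Q}\langle T^*\varphi-c\varphi,f\rangle\le\vp\|f\|_1.
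\end{equation}
As $E\subset Q$, this proves (i). For (ii), write $h_Q=\chi_Eh_Q+\chi_{Q\setminus E}h_Q$ and apply \eqref{eq:local} to the first summand:
\[
\big|\langle h_Q,Th_Q\rangle-c|Q|\big|\le\|\chi_Q(T-c)h_Q\|_1\le\vp|E|+\|T-c\|\,|Q\setminus E|\le2\vp|Q|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Apply Lemma~\ref{lem:local} with $0<\vp<\delta/3$. By (ii), $|c|\ge\delta-2\vp>\vp$. By (i), the operator $Rf=\chi_ETf$ on $L^1(E)$ is invertible, and
\[
\|R^{-1}\|\le\frac1{|c|-\vp}\le\frac1{\delta-3\vp}.
\]
Let $A$ be a linear isometry of $L^1(\Omega^d)$ onto its subspace $L^1(E)$, and put $Bf=A^{-1}R^{-1}(\chi_Ef)$. Then $BTA=\Id$ and $\|A\|\|B\|\le1/(\delta-3\vp)$.
\end{proof}

\section{Unconditional sums of copies of $L^1$}\label{sec:sums}

Let $X$ have a normalized $1$-unconditional basis $(e_n)$. The space $X(L^1)$ consists of the sequences $(f_n)$ in $L^1$ for which $\sum_n\|f_n\|_1e_n$ converges, and it is normed by the norm of this sum. Uniformly bounded operators $A_n$ on $L^1$ act coordinatewise as an operator $\bigoplus A_n$ of norm $\sup_n\|A_n\|$. An operator $T$ on $X(L^1)$ has entries $T_{mn}\colon L^1\to L^1$, which map the $n$th coordinate to the $m$th. The triangle inequality gives
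\begin{equation}\label{eq:blocks}
\|T\|\le\sum_{m,n}\|T_{mn}\|.
\end{equation}
The diagonal of $T$ with respect to the tensor product basis is made up of the Haar diagonals of the $T_{nn}$. So part (c) of the Theorem follows from the next statement.

\begin{thm}\label{thm:sums}
Let $\delta>0$, and let $T$ be an operator on $X(L^1)$ with $|\langle h_I,T_{nn}h_I\rangle|\ge\delta|I|$ for all $n$ and all dyadic intervals $I$. Then the identity almost $1/\delta$-factors through $T$.
\end{thm}

Theorem~\ref{thm:L1} takes care of the entries $T_{nn}$. To remove the others we use the Walsh functions $w_\alpha=\prod_{j\in\alpha}r_j$, where $\alpha\subset\N$ is finite. They are orthonormal and span the dyadic step functions, so an operator $S$ on $L^1$ is determined by its Walsh matrix $s_{\alpha\beta}=\langle w_\alpha,Sw_\beta\rangle$. It follows that
\begin{equation}\label{eq:walsh}
\|S\|\le\sum_{\alpha,\beta}|s_{\alpha\beta}|.
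\end{equation}
Indeed, the operators $\langle w_\beta,\cdot\,\rangle w_\alpha$ have norm one. If the right side is finite, then $\sum s_{\alpha\beta}\langle w_\beta,\cdot\,\rangle w_\alpha$ converges absolutely and has the same Walsh matrix as $S$.

To a sequence $\sigma_0,\sigma_1,\dots$ of independent symmetric $\pm1$-valued functions on $\Omega$ we associate two operators $U,V$ on $L^1$. The map $\pi=(\sigma_1,\sigma_2,\dots)\colon\Omega\to\Omega$ preserves measure, and we put
\begin{equation}\label{eq:UV}
Uf=\sigma_0\cdot(f\circ\pi),\qquad(Vf)\circ\pi=\E(\sigma_0f\mid\pi).
\end{equation}
These are contractions, $VU=\Id$, and $\langle w,Vf\rangle=\langle Uw,f\rangle$ for bounded $w$.

\begin{lem}\label{lem:offdiag}
Let $S_{mn}$, $m\ne n$, be operators on $L^1$, and let $\vp>0$. There are contractions $U_n,V_n$ on $L^1$ with $V_nU_n=\Id$ and $\sum_{m\ne n}\|V_mS_{mn}U_n\|\le\vp$.
\end{lem}

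\begin{proof}
Split $\N$ into disjoint infinite sets $N_1,N_2,\dots$. We choose $k_1<k_2<\cdots$ so that the functions $v_\alpha=\prod_{j\in\alpha}r_{k_j}$ satisfy
\begin{equation}\label{eq:small}
|\langle v_\alpha,S_{mn}v_\beta\rangle|\le\vp\,8^{-\max(\alpha\cup\beta)}
\end{equation}
whenever $m\ne n$ and $\alpha\subset N_m$, $\beta\subset N_n$ are finite and nonempty.

Suppose that $k_1,\dots,k_{j-1}$ have been chosen. As $(\alpha,\beta)$ determines $(m,n)$, there are at most $4^j$ conditions with $\max(\alpha\cup\beta)=j$. In each of them $j$ lies in exactly one of $\alpha,\beta$. The pairing therefore equals $\langle r_{k_j},f\rangle$, where
\[
f=v_{\alpha\setminus\{j\}}\,S_{mn}v_\beta\qquad\text{or}\qquad f=v_{\beta\setminus\{j\}}\,S_{mn}^*v_\alpha
\]
is an integrable function that is already determined. So every sufficiently large $k_j$ will do.

Let $U_n,V_n$ be associated by \eqref{eq:UV} with the sequence $(r_{k_j})_{j\in N_n}$. Then $U_n$ maps the Walsh functions injectively into $\{v_\beta:\emptyset\ne\beta\subset N_n\}$, and the Walsh matrix of $V_mS_{mn}U_n$ has the entries $\langle U_mw_\alpha,S_{mn}U_nw_\beta\rangle$. By \eqref{eq:walsh} and \eqref{eq:small},
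\[
\sum_{m\ne n}\|V_mS_{mn}U_n\|\le\sum_{j\ge1}4^j\,\vp\,8^{-j}=\vp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $K>1/\delta$ and $0<\vp<1$. Theorem~\ref{thm:L1} gives operators with $B_nT_{nn}A_n=\Id$, $\|A_n\|\le1$ and $\|B_n\|\le K$. Then $S=(\bigoplus B_n)T(\bigoplus A_n)$ has $S_{nn}=\Id$ for all $n$. Apply Lemma~\ref{lem:offdiag} to its other entries, and put $W=(\bigoplus V_n)S(\bigoplus U_n)$. We have $W_{nn}=\Id$, so $\|W-\Id\|\le\vp$ by \eqref{eq:blocks}. Hence
\[
\Id=W^{-1}\Big(\bigoplus V_nB_n\Big)\,T\,\Big(\bigoplus A_nU_n\Big)
\]
is a factorization with constant at most $K/(1-\vp)$.
\end{proof}

This completes the proof of the Theorem.

\section{A supplement: the Bochner spaces $L^1(X)$}\label{sec:bochner}

Let $X$ be as in Section~\ref{sec:sums}. Writing the elements of $L^1(X)$ as $\sum_nf_ne_n$ with $f_n\in L^1$, we again obtain entries $T_{mn}$ of an operator $T$, and \eqref{eq:blocks} still holds.

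\begin{thm}\label{thm:bochner}
Theorem~\ref{thm:sums} remains true with $L^1(X)$ in place of $X(L^1)$.
\end{thm}

Here all coordinates must undergo the same change of variables, so we cannot use a separate set $E$ for each of them. Instead we compare each entry with a multiplication operator, in the spirit of \cite{Maurey,Capon}, using random signs as in \cite{LMMS2,LS}. A relative of part (i) below, for averages of the Haar diagonal, is the local trace theorem of \cite{AA}. We write $\E_k$ for the conditional expectation with respect to $\cD_k$, and $\E_\theta$ for the average over all signs $(\theta_I)_{I\in\cD_k}$.

\begin{lem}\label{lem:signs}
For every operator $T$ on $L^1$ there is $g\in L^\infty$ such that, as $k\to\infty$,
\begin{itemize}
\item[(i)] $d_k:=\sum_{I\in\cD_k}|I|^{-1}\langle h_I,Th_I\rangle\chi_I\to g$ in $L^1$;
\item[(ii)] $\E_\theta|\langle u\rho,(T-g)(v\rho)\rangle|\to0$ for all $u\in\Phi$ and $v\in L^\infty$, where $\rho=\sum_{I\in\cD_k}\theta_Ih_I$.
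\end{itemize}
\end{lem}

\begin{proof}
Take $\mu_x$ from the proof of Lemma~\ref{lem:local} and put $g(x)=\mu_x(\{x\})$. Then $|g|\le\|T\|$, and $g$ is measurable, being the almost everywhere limit of $\sum_{I\in\cD_k}\chi_IT^*\chi_I$. We may assume that $|u|,|v|\le1$. For $I,J\in\cD_k$ let $a_{IJ}=\langle uh_I,(T-g)(vh_J)\rangle$. By \eqref{eq:atom} and bounded convergence,
\begin{equation}\label{eq:trace}
\sum_I|a_{II}|\le\int\sum_I\chi_I\,|T^*(uh_I)-guh_I|\longrightarrow0.
\end{equation}
For $u=v=1$ the left side is $\|d_k-\E_kg\|_1$, which proves (i). Next, $\sum_I|a_{IJ}|\le2^{-k}\|T-g\|$ for each $J$, so
\[
\E_\theta\Big(\sum_{I\ne J}\theta_I\theta_Ja_{IJ}\Big)^2\le2\sum_{I,J}a_{IJ}^2\le2^{1-k}\|T-g\|^2.
\]
Together with \eqref{eq:trace} this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Let $g_{mn}$ be the function which Lemma~\ref{lem:signs} assigns to $T_{mn}$. By (i), $|g_{nn}|\ge\delta$ almost everywhere, so $D=\bigoplus g_{nn}^{-1}$ has norm at most $1/\delta$ on $L^1(X)$. The entries of $TD$ are $\gamma_{mn}+S_{mn}$, where
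\[
\gamma_{mn}=g_{mn}/g_{nn},\qquad S_{mn}f=(T_{mn}-g_{mn})(f/g_{nn}).
\]
Let $0<\vp<1/2$ and $\vp_j=\vp j^{-2}8^{-j}$. We choose $k_1<k_2<\cdots$ and $\rho_j=\sum_{I\in\cD_{k_j}}\theta_Ih_I$ so that the products $v_\alpha=\prod_{j\in\alpha}\rho_j$ satisfy, for all $m,n\le j$,
\begin{align}
|\langle v_\alpha,S_{mn}v_\beta\rangle|&\le\vp_j\quad\text{if }\max(\alpha\cup\beta)=j,\label{eq:b1}\\
|\langle v_\alpha,\gamma_{mn}\rangle|&\le\vp_j\quad\text{if }\max\alpha=j.\label{eq:b2}
\end{align}
At stage $j$ there are finitely many conditions. It suffices to see that the average of each left side over the signs tends to $0$ as $k_j\to\infty$. For \eqref{eq:b1} with $j\in\alpha\cap\beta$ this is Lemma~\ref{lem:signs}(ii), with $u=v_{\alpha\setminus\{j\}}$ and $v=v_{\beta\setminus\{j\}}/g_{nn}$. Every other left side equals $|\langle\rho_j,f\rangle|$ for some $f\in L^1$ that is already determined, and so is at most $\|f-\E_{k_j}f\|_1$.

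The $\rho_j$ are independent symmetric signs, because on each $I\in\cD_{k_j}$ the function $\rho_j$ has mean zero and its predecessors are constant. Define $U_n,V_n$ by \eqref{eq:UV} with $\sigma_0=\rho_{2n-1}$ and $\pi=(\rho_2,\rho_4,\dots)$. Since $\pi$ does not depend on $n$ and $(e_n)$ is $1$-unconditional, $U=\bigoplus U_n$ and $V=\bigoplus V_n$ are contractions on $L^1(X)$.

The Walsh matrix of $V_mS_{mn}U_n$ consists of pairings $\langle v_\alpha,S_{mn}v_\beta\rangle$ with $2m-1\in\alpha$ and $2n-1\in\beta$, so \eqref{eq:b1} applies to them. By \eqref{eq:walsh},
\[
\sum_{m,n}\|V_mS_{mn}U_n\|\le\sum_jj^24^j\vp_j=\vp.
\]
The operator $V_m\gamma_{mn}U_n$ is multiplication by $b_{mn}=V_m(\gamma_{mn}\rho_{2n-1})$, and $b_{nn}=1$. For $m\ne n$, the Walsh coefficients of $b_{mn}$ are pairings $\langle v_\alpha,\gamma_{mn}\rangle$ for distinct sets $\alpha$ containing $2m-1$ and $2n-1$. So \eqref{eq:b2} gives $\sum_{m\ne n}\|b_{mn}\|_\infty\le\sum_jj^22^j\vp_j\le\vp$. By \eqref{eq:blocks}, $\|VTDU-\Id\|\le2\vp$. Inverting $VTDU$ gives a factorization with constant at most $1/(\delta(1-2\vp))$.
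\end{proof}

\section{Final comments and an open problem}\label{sec:final}

The only property of $h_Q$ used in Section~\ref{sec:L1} is $|h_Q|=\chi_Q$. Theorem~\ref{thm:L1} therefore holds for any measurable functions with this property. On the other hand, the argument depends on the fact that $T^*$ acts on $L^\infty$. It does not recover the results of \cite{LMMS} on reflexive Lebesgue spaces and Hardy spaces, and it bypasses strategical reproducibility without proving it.

For $1<p<\infty$, the space $L^p$ has an equivalent norm in which the Haar system is $1$-unconditional. By Theorem~\ref{thm:bochner}, the bi-parameter Haar system of $L^1(L^p)$ has the factorization property. This answers one part of \cite[Problem 8.5]{LMMS}. The same problem asks about $L^p(L^1)$. Both spaces have been shown to be primary, in \cite{LMMS2} and \cite{AA} respectively, but our arguments do not cover the second.

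\begin{prob}
Can localization be used to prove the factorization property of the bi-parameter Haar system in $L^p(L^1)$, $1<p<\infty$?
\end{prob}

\end{document}
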